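# How thick is the 1-form symmetry of large $N$ QCD?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the gauge field of strongly coupled large $N$ lattice QCD has an exact $\mathbb Z_N$ 1-form symmetry, in any dimension and for any positive quark mass. Its generators are center vortices with exponentially decaying tails. They act on closed Wilson loops by the usual phases up to $O(N_f/N)$, while open Wilson lines still obstruct a symmetry of the full theory. The tails can be cut off at a distance of order $\log N$. For heavy scalar quarks we show that no gluonic dressing of the size of a quark loop can do better.

## 1 Introduction

Symmetries are one of the few sources of exact information about strongly coupled quantum field theories. In the modern formulation a symmetry is a family of topological operators [1], and its consequences follow from moving these operators around inside correlation functions. Confinement in pure $SU(N)$ Yang-Mills (YM) theory fits this pattern. Center vortices are topological and generate a $\mathbb Z_N$ 1-form symmetry. When this symmetry is unbroken, Polyakov loops vanish and large Wilson loops decay faster than a perimeter law.

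Fundamental quarks spoil both the symmetry and its selection rules. The selection rules return in 't Hooft's large $N$ limit [2], as does center symmetry on a circle [3]. Cherman, Jacobson and Neuzil [4] argued that the 1-form symmetry does not. One obstruction is that Wilson lines can end on quarks [5]. Another is that quark loops are unsuppressed in correlation functions of center vortices. They confirmed this at low orders of the hopping expansion in 2d scalar QCD, where they also showed that rescaling the vortices does not help.

Reference [4] further argued against a weaker possibility, a symmetry acting only on closed Wilson loops. Whether any notion of emergent symmetry explains the selection rules was left open there and in Ref. [6].

In this paper we show that the answer depends on how thick the generators are allowed to be. We work on the lattice at strong 't Hooft coupling, in any dimension $d\ge2$, and obtain three non-perturbative results.

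1. **Dressed vortices generate an exact symmetry of the gauge field.** They are topological at finite $N$, obey $\mathbb Z_N$ fusion rules, and act on ordinary Wilson loops in the expected way up to $O(N_f/N)$. A thickness $O(\log N)$ suffices to retain these properties at large $N$.
2. **Thin vortices obey the Ward identity after division by their expectation values.** We also prove this to all orders in the hopping expansion, at any coupling, in the 2d model of Ref. [4]. This settles the question posed at the end of its Appendix C.
3. **A thickness of order $\log N$ is necessary.** For heavy scalar quarks, the two-point function remains non-topological out to distances $c\log N$ for every dressing in a large class, which contains the rescaling of Ref. [4] and our own dressing.

The third result extends the no-go calculation of Ref. [4] from one candidate in two dimensions to a class of candidates in every dimension. The first shows that the extension is sharp.

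Dressing a symmetry operator is an established idea. It is done by quasi-adiabatic continuation in Refs. [7, 8] and by error-correcting decoders in Refs. [9, 10]. Those constructions perturb around a symmetric model and do not address the large $N$ limit. We use Moser's flow [11], introduced in lattice gauge theory by Lüscher [12]. Related transport maps for matrix models appear in Refs. [13–15]. Our estimates rest on the observation of Shen, Zhu and Zhu [16] that the curvature of $SU(N)$ controls the strong-coupling regime for all $N$. We use it link by link, in the spirit of Ref. [17], and in operator norm.

Section 2 reviews center vortices and defines the theory. We construct the symmetry in Section 3, study thin vortices in Section 4, and prove the lower bound on the thickness in Section 5. Section 6 summarizes the results and their limitations. Appendix A contains the main estimates, and Appendix B treats the 2d hopping expansion.

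## 2 Center vortices in pure YM theory and in QCD

We use a periodic hypercubic lattice whose side lengths are even and at least 4. The link variables are $u_\ell\in SU(N)$. Let $\omega=e^{2\pi i/N}$ and $\beta=1/(g^2N)$. For a $\mathbb Z_N$-valued plaquette field $B$, define

$$
S_B(u)=N\beta\sum_p \mathrm{Re}\big(\omega^{-B_p}\,\mathrm{tr}\,u_p\big),\qquad U(B)=e^{S_B-S_0}. \tag{2.1}
$$

Pure YM theory has weight $e^{S_0}$ and expectation values $\langle\cdot\rangle_0$. A thin vortex of charge $k$ is $U(B)$ with $B=\pm k$ on the plaquettes pierced by a closed codimension-2 surface. Since $U(B)$ is a product over plaquettes, a single $B$ also describes any number of vortices that share no plaquette.

Deforming the vortices sends $B$ to $B+dz$, where $z$ is a $\mathbb Z_N$-valued link field. Write $(z\cdot u)_\ell=\omega^{z_\ell}u_\ell$. A change of variables gives

$$
\langle U(B+dz)\,O(u)\rangle_0=\langle U(B)\,O(z\cdot u)\rangle_0. \tag{2.2}
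$$

Let $w_R(\gamma)=d_R^{-1}\mathrm{tr}_R\,u_\gamma$ be a normalized Wilson loop, and let $W=\prod_i w_{R_i}(\gamma_i)$. Then

$$
W(z\cdot u)=\chi(z)W(u),\qquad \chi(z)=\prod_i\omega^{\,n_{R_i}z(\gamma_i)}, \tag{2.3}
$$

where $n_R$ is the $N$-ality. Equation (2.2) thus contains the topological property, the fusion rule and the action on Wilson loops.

Now add $N_f$ quark flavors with action $\bar qD(u)q$. We take $D_{xy}=\Gamma_{xy}\otimes u_{xy}$ for $|x-y|\le1$, where $u_{xx}=1$ and the $\Gamma_{xy}$ are bounded spin matrices. We assume that for all $U(N)$-valued link fields

$$
D+D^\dagger\ge 2m>0,\qquad \det D>0. \tag{2.4}
$$

This covers scalars, staggered fermions, and Wilson fermions in even $d$, at every positive bare mass. Integrating out the quarks gives the weight

$$
e^{S_0+Q},\qquad Q=\pm N_f\log\det D, \tag{2.5}
$$

with the lower sign for scalars. QCD expectation values are denoted by $\langle\cdot\rangle$. We write $\langle O\rangle_B=\langle U(B)O\rangle/\langle U(B)\rangle$, and $\langle O\rangle_{0,B}$ for the same ratio in pure YM theory.

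Except in Appendix B, we assume

$$
0\le\beta<\frac1{32(d-1)},\qquad \epsilon\equiv\frac{N_f}{N}\le\epsilon_0. \tag{2.6}
$$

The positive constants $\epsilon_0$, $a$ and $C$ depend only on $d$, $\beta$, $m$ and the bound on the spin matrices and their size. They are independent of $N$, $N_f$, $B$ and the volume. The value of $C$ may change from line to line.

## 3 A 1-form symmetry of the QCD gauge field

### 3.1 Removing the quark loops

For $X\in\mathfrak{su}(N)$, let $\partial_\ell^X$ be the derivative along $u_\ell\to e^{tX}u_\ell$. We use the inner product $(X,Y)=\mathrm{tr}\,X^\dagger Y$ and define $\nabla_\ell$ by $(\nabla_\ell O,X)=\partial^X_\ell O$. The trace, Hilbert-Schmidt and operator norms are $\|X\|_1$, $\|X\|_2$ and $\|X\|_\infty$. Distances between links or plaquettes are taxicab distances between their centers.

The sensitivity of an observable to the gauge field is measured by

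$$
\Lambda(O)=\sum_\ell\ \sup_{u,\ \|X\|_\infty\le1}|\partial_\ell^XO(u)|. \tag{3.1}
$$

In terms of quadratic Casimirs, $d_R^{-1}\mathrm{tr}_RX^\dagger X=(c_R/c_{\rm F})\|X\|_2^2/N$. The Cauchy-Schwarz inequality therefore gives

$$
\Lambda(W)\le\sum_i|\gamma_i|\,(c_{R_i}/c_{\rm F})^{1/2}. \tag{3.2}
$$

This is $O(1)$ for fixed loops in representations built from finitely many fundamentals and antifundamentals.

Our main tool is the following statement, proved in Appendix A. *For every $B$ there is a diffeomorphism $T_B$ of the space of link fields which commutes with gauge transformations and has three properties.*

*First, it removes the quark determinant exactly. For every $O$,*

$$
\langle O(T_Bu)\rangle_B=\langle O(u)\rangle_{0,B}. \tag{3.3}
$$

*Second, it is close to the identity. It is the time-one map of a flow $\dot u_\ell=Z_\ell(t,u)u_\ell$ with*

$$
\|Z_\ell\|_\infty\le C\epsilon. \tag{3.4}
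$$

*Third, it is exponentially local. Let $J_{\ell\ell'}$ be its Jacobian, which maps the variation $\delta u_{\ell'}u_{\ell'}^{-1}$ to the corresponding variation of $(T_Bu)_\ell$. With the norm on linear maps induced by $\|\cdot\|_2$,*

$$
\sum_{\ell'}e^{a|\ell-\ell'|}\sup_u\|J_{\ell\ell'}-\delta_{\ell\ell'}\|\le C\epsilon. \tag{3.5}
$$

A map obeying (3.3) exists for any smooth positive weights [11]. The content lies in (3.4) and (3.5), and in their uniformity in $N$ and the volume. Integrating along the flow gives the pointwise bound

$$
|O(T_Bu)-O(u)|\le C\epsilon\,\Lambda(O). \tag{3.6}
$$

### 3.2 Topological operators

Set $T=T_0$, and write $\widehat O(u)=O(Tu)$ for any observable. The dressed vortices are the operators $\widehat U(B)$. They are positive and gauge invariant. They are still products over plaquettes, so each vortex is defined without reference to the other insertions.

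By (3.3), hatted operators in QCD have exactly the correlation functions of unhatted operators in pure YM theory. Equation (2.2) becomes

$$
\langle\widehat U(B+dz)\,\widehat W\rangle=\chi(z)\,\langle\widehat U(B)\,\widehat W\rangle. \tag{3.7}
$$

The dressed vortices are therefore topological and obey $\mathbb Z_N$ fusion rules, for every charge $k$ and at finite $N$. A contractible dressed vortex has expectation value 1.

Large $N$ makes the charged operators of this symmetry approach the ordinary Wilson loops. Combining (3.6) and (3.7) with the positivity of $\widehat U$ gives

$$
\big|\langle\widehat U(B+dz)\,W\rangle-\chi(z)\langle\widehat U(B)\,W\rangle\big|\le C\,\frac{N_f}{N}\,\Lambda(W)\,\langle\widehat U(B)\rangle. \tag{3.8}
$$

The relative error is independent of the number, size, charges and separations of the vortices. In particular, it is small for the charges $k\sim N$ at which the quark-loop obstruction of Ref. [4] arises.

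### 3.3 The thickness of the generators

Write $\widehat U(B)=U(B)\exp\sum_pY_p$, where

$$
Y_p(u)=F_p(Tu)-F_p(u),\qquad F_p=N\beta\,\mathrm{Re}\big[(\omega^{-B_p}-1)\,\mathrm{tr}\,u_p\big].
$$

The chain rule gives

$$
\nabla_{\ell'}Y_p=\sum_{\ell\in p}(J_{\ell\ell'}-\delta_{\ell\ell'})^{\mathsf T}(\nabla_\ell F_p)(Tu)+\big[(\nabla_{\ell'}F_p)(Tu)-(\nabla_{\ell'}F_p)(u)\big].
$$

We have $\|\nabla_\ell F_p\|_2\le2\beta N^{3/2}$. The bracket vanishes unless $\ell'\in p$, and then its norm is at most $C\epsilon N^{3/2}$ by (3.4). Using (3.5), we obtain

$$
\sum_\ell e^{a|\ell-p|}\sup_u\|\nabla_\ell Y_p\|_2\le CN_f\sqrt N. \tag{3.9}
$$

To cut off the tails, average $Y_p$ with the Haar measure over all links farther than $r$ from $p$. This preserves gauge invariance and (3.9). Call the resulting vortex $\widehat U^{(r)}(B)$.

Any two elements of $SU(N)$ are joined by a path of Hilbert-Schmidt length at most $2\pi\sqrt N$. Hence, for every link field,

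$$
\big|\log\widehat U^{(r)}(B)-\log\widehat U(B)\big|\le C\,|B|\,NN_f\,e^{-ar}, \tag{3.10}
$$

where $|B|$ counts the plaquettes with $B_p\ne0$. For any $b>0$, the choice $r=(1+b)a^{-1}\log N$ makes the right side $O(|B|N_fN^{-b})$. Operators of logarithmic thickness thus obey the same Ward identities to any prescribed power of $1/N$.

### 3.4 Selection rules

When $dz=0$, the transformation

$$
\tau_z(u)=T^{-1}\big(z\cdot Tu\big) \tag{3.11}
$$

preserves the measure (2.5) exactly. These transformations obey $\tau_z\tau_{z'}=\tau_{z+z'}$. They reduce to center-valued gauge transformations when $z$ is exact, because $T$ commutes with gauge transformations. The remaining group is the first cohomology group of the torus with $\mathbb Z_N$ coefficients, as it should be for a 1-form symmetry.

Let $\gamma$ wind once around the torus. Choosing $z(\gamma)=1$ multiplies $\widehat w_{\rm F}(\gamma)$ by $\omega$, so

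$$
\langle\widehat w_{\rm F}(\gamma)\rangle=0,\qquad|\langle w_{\rm F}(\gamma)\rangle|\le C|\gamma|\,N_f/N. \tag{3.12}
$$

For contractible loops, Appendix A of Ref. [4] derives the selection rule from topological operators, their action on lines, and cluster decomposition. Hatted operators have all three properties whenever their pure YM counterparts do, so that derivation applies unchanged.

In fact, rectangular loops in pure $SU(N)$ theory obey an area law for $\beta<1/(8(d-1))$, with constants that may depend on $N$ [18]. The dressed loops obey the same law at finite $N$. String breaking in the ordinary loop is contained in the difference $w_{\rm F}-\widehat w_{\rm F}$, which is at most $C|\gamma|N_f/N$.

### 3.5 Endability

Consider an open line $M=N^{-1}\bar q(x)u_\gamma q(y)$ of one flavor. Integrating out the quarks replaces it by

$$
\overline M(u)=\mp N^{-1}\mathrm{tr}\big(u_\gamma D^{-1}_{yx}\big).
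$$

The propagator bound (A.3) below gives $\Lambda(\overline M)\le C(|\gamma|+1)$. Therefore

$$
\langle\widehat U(dz)\,M\rangle=\langle\overline M(z\cdot u)\rangle_0+O\big(\epsilon(|\gamma|+1)\big). \tag{3.13}
$$

The propagator is a sum over quark paths that close up $\gamma$, and each closed curve acquires its own linking phase. Moving the vortex across these paths changes the answer, even if it never crosses $\gamma$.

The endability obstruction of Refs. [4, 5] thus remains in force for correlation functions with quark operators. It does not extend to closed lines once the generators are allowed to have tails.

## 4 Thin center vortices

### 4.1 Action on Wilson loops

We now return to the undressed operators. Equations (3.3) and (3.6) imply

$$
|\langle O\rangle_B-\langle O\rangle_{0,B}|\le C\epsilon\,\Lambda(O). \tag{4.1}
$$

Together with (2.2), this gives

$$
\left|\frac{\langle U(B+dz)W\rangle}{\langle U(B+dz)\rangle}-\chi(z)\frac{\langle U(B)W\rangle}{\langle U(B)\rangle}\right|\le C\,\frac{N_f}{N}\,\Lambda(W). \tag{4.2}
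$$

For a single vortex, this is the behavior of the rescaled operator $V_k=U_k/\langle U_k\rangle$ that Ref. [4] found at low orders in two dimensions. For several vortices one must divide by their joint expectation value. At leading order, this number accounts for the entire failure of the Ward identity on closed loops.

### 4.2 Expectation values

Let $\delta Q(u)=Q(z\cdot u)-Q(u)$. Changing variables as in (2.2) gives $\langle U(dz)\rangle=\langle e^{\delta Q}\rangle$. Hence

$$
\log\langle U(dz)\rangle=\int_0^1dt\,\langle\delta Q\rangle_t,
$$

where $\langle\cdot\rangle_t$ has weight $\exp[S_0+(1-t)Q(u)+tQ(z\cdot u)]$. Appendix A uses only derivative bounds on $Q$, and these also hold for the interpolated quark action. Equation (4.1) therefore applies to $\langle\cdot\rangle_t$.

Write $\omega^{z_\ell}=e^{i\theta_\ell}$ with $|\theta_\ell|\le\pi$, and set $|z|=\sum_\ell|\theta_\ell|$. Turn on these phases continuously and apply (A.5) with one derivative in the direction $X=i\mathbf 1$, which has $\|X\|_1=N$. This gives $\Lambda(\delta Q)\le CNN_f|z|$. It follows that

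$$
\log\langle U(dz)\rangle=\big\langle Q(z\cdot u)-Q(u)\big\rangle_0+O\big(N_f^2|z|\big). \tag{4.3}
$$

The first term is the response of a single quark loop to an Aharonov-Bohm flux, and is at most of order $NN_f|z|$. This establishes, with an error bound, the exponentiation proposed in Ref. [4].

## 5 The obstruction to thinner generators

We now specialize to scalar quarks with hopping parameter $\kappa<1/(2d)$. Up to a constant,

$$
Q=N_f\sum_\gamma t_\gamma\,\mathrm{tr}\,u_\gamma,\qquad t_\gamma=\frac{\kappa^{|\gamma|}}{|\gamma|}, \tag{5.1}
$$

where the sum runs over rooted, oriented closed paths and converges absolutely. Fix $N_f$, then a sufficiently small $\beta>0$, and then a sufficiently small $\kappa>0$. Constants in this section may depend on these choices.

Let $v$ be the lattice volume in directions $3,\dots,d$, with $v=1$ when $d=2$. We assume $v\le N^{1/6}$, which allows transverse sizes much larger than $\log N$. Let $U_k(s)$ be the vortex on the set $\Sigma_s$ of all $(1,2)$-plaquettes with $x_1=s$ and $x_2=0$.

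By a *dressing of thickness $r$* we mean a factor $e^{Y_k(s)}$, where $Y_k(s)=\sum_{p\in\Sigma_s}Y_p$ is the translate of $Y_k(0)$. Each $Y_p$ is real and gauge invariant, depends only on links within distance $r$ of $p$, and satisfies

$$
\sum_\ell\sup_u\|\nabla_\ell Y_p\|_2\le N^{3/4}. \tag{5.2}
$$

It may otherwise depend arbitrarily on $k$ and $N$. For a trace $\mathrm{tr}\,u_\gamma$, the left side is at most $|\gamma|\sqrt N$. So the class contains all constants and all real gluonic counterterms of the size of a quark loop. At large $N$ it also contains the truncated dressing of Section 3.3, by (3.9).

Define

$$
h^Y_k(s)=\big\langle U_k(0)e^{Y_k(0)}\,U_{-k}(s)e^{Y_{-k}(s)}\big\rangle,
$$

and let $h_k(s)$ be the undressed correlator. For topological operators $h_k^Y(s)$ would not depend on $s$. We will prove the following.

*There are constants $c,M>0$ such that, for $N$ large and lattices sufficiently long in directions 1 and 2, every $s$ with $2r+3\le s\le c\log N$ admits a charge $k$ for which all dressings of thickness $r$ obey*

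$$
\frac{h_k^Y(s)}{h_k^Y(s+1)}\ge\exp\big(vNe^{-Ms}\big)\ge\exp\big(N^{5/6}\big). \tag{5.3}
$$

### 5.1 The dressing drops out

The pair of vortices is $U(dz)$, where $z=k$ on the $sv$ links in direction 2 that lie between them. Put $\theta=2\pi k/N\in[0,\pi]$, and let $j_s(\gamma)$ be the signed number of times $\gamma$ traverses these links. The numbers $w_\gamma=\langle w_{\rm F}(\gamma)\rangle_0$ are real by charge conjugation. Equation (4.3) gives

$$
\log h_k(s)=-NN_fv\,\Phi_\theta(s)+O(\theta sv),\qquad
\Phi_\theta(s)=\frac1v\sum_\gamma t_\gamma w_\gamma\big[1-\cos\theta j_s(\gamma)\big]. \tag{5.4}
$$

Let $Y=Y_k(0)+Y_{-k}(s)$, so that $h_k^Y(s)=h_k(s)\langle e^Y\rangle_{dz}$. We use the Bakry-Émery concentration bound [19]: if a weight $e^A$ satisfies $\mathrm{Ric}-\mathrm{Hess}\,A\ge K>0$, then

$$
0\le\log\langle e^Y\rangle-\langle Y\rangle\le\frac{\sup\|\nabla Y\|^2}{2K}.
$$

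Here $\mathrm{Ric}=N/2$, and (A.6) allows $K=N/4$. By (5.2), the right side is $O(v^2N^{1/2})=O(vN^{2/3})$. Since $\Lambda(Y)\le2vN^{5/4}$, equations (4.1) and (2.2) then give

$$
\log\langle e^Y\rangle_{dz}=\langle Y(z\cdot u)\rangle_0+O(vN^{2/3}).
$$

For $s\ge2r+3$, the restriction of $z$ to the support of either dressing is independent of $s$, up to a translation. The first term is therefore independent of $s$. For $s\le\log N$ we conclude that

$$
\log\frac{h^Y_k(s)}{h^Y_k(s+1)}=NN_fv\big[\Phi_\theta(s+1)-\Phi_\theta(s)\big]+O(vN^{2/3}). \tag{5.5}
$$

It remains to bound the bracket from below. The $w_\gamma$ need not be positive, so cancellations must be excluded. We do this by a short-distance calculation followed by reflection positivity.

### 5.2 Short distances

Send the first two side lengths to infinity at fixed $N$, along a subsequence on which expectation values converge. The loop sums converge uniformly in the volume. A positive lower bound valid in every such limit therefore holds, up to a factor of 2, on all sufficiently long lattices.

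Let $I_\gamma(s)$ be the winding number of $\gamma$ around $\Sigma_s$. Then $j_s=\pm[I_\gamma(0)-I_\gamma(s)]$. A loop with $j_s\ne0$ uses one of $sv$ specified links, so $\sum_\gamma t_\gamma|j_s|^n\le Csv$ for $n=2,4$. Expanding the cosine and using translation invariance gives

$$
\Phi_\theta(s+1)-\Phi_\theta(s)=\theta^2\varphi(s)+O(\theta^4s), \tag{5.6}
$$

where

$$
\varphi(s)=\frac1v\sum_\gamma t_\gamma w_\gamma\,I_\gamma(0)\big[I_\gamma(s)-I_\gamma(s+1)\big].
$$

The shortest loops that wind around both $\Sigma_0$ and $\Sigma_2$ are the $3\times1$ rectangles. Hence, uniformly in $N$ and $v$,

$$
|\varphi(1)|\le C,\qquad\varphi(2)=2\kappa^8w_{3\times1}+O(\kappa^9). \tag{5.7}
$$

We need $w_{3\times1}$ to stay positive as $N\to\infty$. Let $f_p=\mathrm{Re}\,\mathrm{tr}\,u_p$. Integration by parts on a link $\ell\in p$ gives

$$
(N^2-1)\,w_{1\times1}=N\beta\,\Big\langle\sum_{p'\ni\ell}(\nabla_\ell f_{p'},\nabla_\ell f_p)\Big\rangle_0 .
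$$

For $N\ge3$ the Haar average of the sum is $(N-N^{-1})/2$, and the sum has $\Lambda\le CN$. The Wilson action itself obeys the quark bound (A.5), with $N_f$ replaced by $N\beta$. For small $\beta$ we may thus use (4.1) to compare pure YM theory with the Haar measure. The result is $w_{1\times1}=\beta/2+O(\beta^2)$, uniformly in $N$.

The Wilson action, with or without these scalars, is reflection positive in planes through sites and in planes through link midpoints [20]. This gives $w_{2\times1}\ge w_{1\times1}^2$ and $w_{1\times1}w_{3\times1}\ge w_{2\times1}^2$, so $w_{3\times1}\ge w_{1\times1}^3$. With our choice of $\beta$ and $\kappa$, it follows that $\varphi(2)$ is bounded below by a positive constant independent of $N$.

### 5.3 Longer distances

Reflection in direction 1 reverses the orientation of a $(1,2)$-plaquette and takes $U_k$ to $U_{-k}$. The two kinds of reflection positivity make the matrices $h_k(i+j+1)$ and $h_k(i+j+2)$, with $i,j\ge0$, positive semidefinite. Since $h_k$ is bounded at fixed $N$,

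$$
h_k(s)=\int_0^1x^{s-1}d\nu(x)
$$

for a positive measure $\nu$. The differences $\delta(s)=h_k(s)-h_k(s+1)$ are therefore non-negative and log-convex. When $\delta(2)>0$, this implies

$$
\delta(s)\ge\delta(2)\big[\delta(2)/\delta(1)\big]^{s-2},\qquad s\ge2. \tag{5.8}
$$

Apply this at the auxiliary charge $k=\lfloor N^{1/3}\rfloor$. Then $\theta$ is of order $N^{-2/3}$, and $\zeta\equiv NN_fv\theta^2=O(N^{-1/6})$. For $s\le\log N$ the exponent in (5.4) is $O(\zeta s)$, so we can expand the exponential:

$$
\delta(s)=\zeta\,\big[\varphi(s)+O(s^2N^{-1/6})\big]. \tag{5.9}
$$

At large $N$, Section 5.2 shows that $\delta(2)/\zeta$ is bounded below and $\delta(1)/\zeta$ is bounded above. Equations (5.8) and (5.9) now give constants $M_1,c>0$ such that

$$
\varphi(s)\ge e^{-M_1s},\qquad 2\le s\le c\log N. \tag{5.10}
$$

The function $\varphi$ does not depend on the charge, so we are free to choose $k$ again. Pick it so that $\theta$ lies between $\eta e^{-M_1s}$ and $2\eta e^{-M_1s}$, where $\eta$ is a small constant. This is possible after decreasing $c$. At fixed $s$, this charge is of order $N$.

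For small $\eta$ the error in (5.6) is at most half of the leading term. Thus

$$
\Phi_\theta(s+1)-\Phi_\theta(s)\ge\tfrac12\eta^2e^{-3M_1s}\ge2e^{-Ms}
$$

for a suitable $M$. Decrease $c$ once more so that $Mc\le1/6$. Then $Ne^{-Ms}\ge N^{5/6}$, which dominates the error in (5.5). This proves (5.3).

## 6 Conclusions

The Wilson loop selection rules of strongly coupled large $N$ lattice QCD have a symmetry explanation. The gauge field carries an exact $\mathbb Z_N$ 1-form symmetry, and its charged operators differ from ordinary Wilson loops by $O(N_f/N)$. In this regime, that answers the question left open in Refs. [4, 6]. Two changes to the usual definition are needed: the generators have exponential tails, and they are only required to be topological in correlation functions of the gauge field.

Endability forces the second change. Section 5 shows that the first cannot be avoided within the class of dressings (5.2). Equations (3.10) and (5.3) together identify $\log N$ as the minimal thickness in that class. Heuristically, a thin vortex is a source of strength $\sqrt N$ for mesons, so two vortices interact with strength $Ne^{-Ms}$ until their separation is of order $\log N$.

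Our results have definite limits. The construction requires (2.6) and does not reach the continuum limit. Some restriction on the phase is to be expected, since (3.12) should fail when the theory deconfines. The lower bound is proved only for heavy scalars at small $\beta$, and it does not cover complex dressings, dressings containing quark fields, or dressings that violate (5.2). Finally, the tails extend in Euclidean time, and we have not constructed generators on a single time slice.

It would be interesting to know whether the estimates (3.4) and (3.5), in a suitable form, hold throughout the confining phase. The conclusions of Section 3 would then follow there as well.

## Appendix A Construction of the field redefinition

### A.1 Derivatives of the action

Let $E_i$ be an orthonormal basis of $\mathfrak{su}(N)$. Define $\Delta_\ell=\sum_i(\partial_\ell^{E_i})^2$ and $\Delta=\sum_\ell\Delta_\ell$. We use

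$$
[\partial_\ell^X,\partial_\ell^Y]=-\partial_\ell^{[X,Y]},\qquad\sum_i[E_i,[E_i,Y]]=-2NY. \tag{A.1}
$$

Each $\partial^Y_\ell$ generates an isometry, so

$$
[\partial_\ell^Y,\Delta]=0,\qquad\partial_\ell^Y(\nabla f,\nabla g)=(\nabla\partial_\ell^Yf,\nabla g)+(\nabla f,\nabla\partial_\ell^Yg). \tag{A.2}
$$

Choose a constant $b>m$ with $\|D\|_\infty\le b$. By (2.4), the nearest-neighbor operator $1-mD/b^2$ has norm at most $\rho=(1-m^2/b^2)^{1/2}<1$. Expanding $D^{-1}$ in its powers gives

$$
\|D^{-1}_{xy}\|_\infty\le C\rho^{|x-y|}. \tag{A.3}
$$

Let $1\le j\le3$ and $\sum_{i=1}^j1/p_i=1$. Let $n(\ell_1,\dots,\ell_j)$ count the plaquettes containing all the listed links. Hölder's inequality for traces gives

$$
|\partial_{\ell_1}^{X_1}\cdots\partial_{\ell_j}^{X_j}S_B|\le N\beta\,n(\ell_1,\dots,\ell_j)\prod_i\|X_i\|_{p_i}, \tag{A.4}
$$

$$
|\partial_{\ell_1}^{X_1}\cdots\partial_{\ell_j}^{X_j}Q|\le CN_f\,\rho^{\,\mathrm{diam}(\ell_1,\dots,\ell_j)}\prod_i\|X_i\|_{p_i}. \tag{A.5}
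$$

For (A.5), note that the derivative is a bounded number of traces in which blocks of $D^{-1}$ alternate with derivatives of $D$. Each $X_i$ occurs once, and the blocks of $D^{-1}$ connect all the links. The bound also holds for $U(N)$-valued links and $X_i\in\mathfrak u(N)$.

Let $A=S_B+(1-t)Q$ with $0\le t\le1$. Its second derivatives are bounded by the symmetric matrix

$$
H_{\ell\ell'}=N\beta\,n(\ell,\ell')+CN_f\rho^{|\ell-\ell'|}.
$$

For matrices indexed by links, define the submultiplicative norm

$$
\|H\|_a=\max_\ell\sum_{\ell'}e^{a|\ell-\ell'|}|H_{\ell\ell'}|.
$$

We have $\sum_{\ell'}n(\ell,\ell')=8(d-1)$, and links in a common plaquette are at distance at most 1. By (2.6), we can choose $a$, $\epsilon_0$ and $\eta_0$ positive, with $e^a\rho<1$, so that

$$
2\|H\|_a\le16(d-1)N\beta e^a+CN_f\le\big(\tfrac12-\eta_0\big)N. \tag{A.6}
$$

### A.2 A gradient estimate

Let $\mathcal L=\Delta+(\nabla A,\nabla\,\cdot\,)$. For a smooth real function $f$ and $q\in\{1,2\}$, set

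$$
\alpha_\ell(f)=\max_u\ \max_{Y\in\mathfrak{su}(N),\ \|Y\|_q\le1}\partial_\ell^Yf(u).
$$

For $q=2$ this equals $\sup\|\nabla_\ell f\|_2$. For $q=1$ we have $\|\nabla_\ell f\|_\infty\le2\alpha_\ell(f)$. To see this, take $Y$ to be $i/2$ times the difference of rank-one projectors onto the two extreme eigenvectors of the traceless matrix $-i\nabla_\ell f$.

Set $\sigma_1=2$ and $\sigma_2=1$. We claim that

$$
\frac N2\,\alpha_\ell(f)\le\alpha_\ell(\mathcal Lf)+\sigma_q\sum_{\ell'}H_{\ell\ell'}\,\alpha_{\ell'}(f). \tag{A.7}
$$

Let $(u^*,Y)$ attain the maximum defining $\alpha_\ell(f)$, and put $g=\partial_\ell^Yf$. Then $\nabla g=0$ and $\Delta_{\ell'}g\le0$ at $u^*$ for every $\ell'$.

On the link $\ell$ we can say more. Vary the link and $Y$ together,

$$
u_\ell=e^{yE_i}u_\ell^*,\qquad Y(y)=e^{yE_i/2}\,Y\,e^{-yE_i/2}.
$$

This preserves $\|Y\|_q$, so the second derivative in $y$ at $y=0$ is non-positive. Summing over $i$ gives

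$$
\Delta_\ell g+\sum_i\partial_\ell^{E_i}\partial_\ell^{[E_i,Y]}f+\frac14\sum_i\partial_\ell^{[E_i,[E_i,Y]]}f\le0.
$$

The coefficients $([E_i,Y],E_j)$ are antisymmetric in $i$ and $j$. By (A.1), the second term therefore equals

$$
-\tfrac12\sum_i\partial_\ell^{[E_i,[E_i,Y]]}f=Ng,
$$

while the third equals $-Ng/2$. Hence $\mathcal Lg\le-\frac N2\alpha_\ell(f)$ at $u^*$.

On the other hand, (A.2) gives

$$
\mathcal L\,\partial_\ell^Yf=\partial_\ell^Y\mathcal Lf-(\nabla\partial_\ell^YA,\nabla f). \tag{A.8}
$$

Bound the last term by (A.4) and (A.5), using the exponents $(\infty,1)$ when $q=1$ and $(2,2)$ when $q=2$. This proves (A.7).

### A.3 The flow

The configuration space is compact and connected. For each $t$ there is therefore a unique solution, with zero mean and smooth in $(t,u)$, of

$$
\mathcal L\psi=Q-\overline Q,
$$

where $\overline Q$ is the mean of $Q$ with weight $e^A$. The normalized density $\varrho\propto e^A$ then obeys

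$$
\partial_t\varrho+\mathrm{div}(\varrho\nabla\psi)=0.
$$

Thus the flow with $Z_\ell=\nabla_\ell\psi$ carries the weight $e^{S_B+Q}$ at $t=0$ to the weight $e^{S_B}$ at $t=1$. Its time-one map is $T_B$, and (3.3) follows. By uniqueness, $\psi$ is invariant under gauge transformations and under any translations preserving $S_B$ and $Q$. So $T_B$ commutes with them.

Apply (A.7) to $\psi$ with $q=1$. Equation (A.5) gives $\alpha_\ell(Q)\le CN_f$. Maximizing over $\ell$ and using (A.6), we find $\eta_0N\max_\ell\alpha_\ell(\psi)\le CN_f$. This proves (3.4).

For locality, define

$$
\Psi_{\ell\ell'}=\sup\big|\partial_\ell^X\partial_{\ell'}^Y\psi\big|,
$$

with the supremum over $u$ and $\|X\|_2,\|Y\|_2\le1$. This matrix is symmetric, because derivatives on different links commute. Equations (A.2) and (A.8) give

$$
\partial_\ell^X\mathcal L\,\partial_{\ell'}^Y\psi=\partial_\ell^X\partial_{\ell'}^YQ-(\nabla\partial_\ell^X\partial_{\ell'}^YA,\nabla\psi)-(\nabla\partial_{\ell'}^YA,\nabla\partial_\ell^X\psi).
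$$

The last term is bounded by $(\Psi H)_{\ell\ell'}$. The first two terms are bounded by a matrix $P_{\ell\ell'}$ with

$$
\|P\|_a\le CN_f+C(N+N_f)\epsilon\le CN_f.
$$

Here we used (A.4) and (A.5) with exponents $(\infty,2,2)$ for the third derivative of $A$, together with the operator-norm bound (3.4) on $\nabla\psi$.

Now apply (A.7) to $\partial_{\ell'}^Y\psi$ with $q=2$ and maximize over $Y$. Entry by entry,

$$
\frac N2\Psi\le P+H\Psi+\Psi H.
$$

By (A.6), $\|\Psi\|_a\le C\epsilon$.

Finally, a variation $\delta u_\ell=\xi_\ell u_\ell$ evolves along the flow according to

$$
\dot\xi_\ell=[Z_\ell,\xi_\ell]+\sum_{\ell'}\partial_{\ell'}^{\xi_{\ell'}}Z_\ell.
$$

The blocks of this linear equation have norms at most $2\|Z_\ell\|_\infty\delta_{\ell\ell'}+\Psi_{\ell\ell'}$. Uniformly in $u$ and $t$, this is a matrix of weighted norm at most $C\epsilon$. Summing the time-ordered exponential bounds the left side of (3.5) by $e^{C\epsilon}-1$, which completes the proof.

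## Appendix B All orders in the 2d hopping expansion

Here we consider the model of Ref. [4]: 2d scalar QCD with the heat-kernel action, at any fixed $\lambda=g^2N$. As in that reference, the infinite-area limit is taken before $N\to\infty$. Let $c_R=O(N)$, and let $\tilde x$ lie inside the simple loop $\gamma$. We show that every coefficient in the hopping expansion of

$$
\langle V_k(\tilde x)\,w_R(\gamma)\rangle-\omega^{kn_R}\langle w_R(\gamma)\rangle \tag{B.1}
$$

is $O(1/N)$, uniformly in $k$.

Choose $z$ to be a Dirac string running from $\tilde x$ to infinity, and set

$$
Q_z=N_f\sum_{\gamma'}t_{\gamma'}\,\omega^{z(\gamma')}\,\mathrm{tr}\,u_{\gamma'}.
$$

Changing variables and expanding in cumulants gives the formal series

$$
\langle V_k(\tilde x)w_R(\gamma)\rangle=\omega^{kn_R}\Big[\langle w_R(\gamma)\rangle_0+\sum_{n\ge1}\frac1{n!}\big\langle w_R(\gamma);\underbrace{Q_z;\dots;Q_z}_{n}\big\rangle_0\Big]. \tag{B.2}
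$$

In axial gauge the plaquette variables of the pure gauge theory are independent. Each has the law of Brownian motion on $SU(N)$, with generator $\Delta/2$, at time $\lambda/N$.

Gauge-invariant observables on opposite sides of a lattice line are independent. A cumulant therefore vanishes if such a line separates its loops into two non-empty groups. At each order in $\kappa$ this leaves finitely many terms, all contained in a box whose size is independent of $N$.

Within this box each holonomy is a word of bounded length in the plaquette variables. So $\mathrm{tr}\,u_{\gamma'}$ has Lipschitz constant $O(\sqrt N)$, while $w_R(\gamma)$ has Lipschitz constant $O(1/\sqrt N)$.

On a compact manifold of non-negative Ricci curvature, the law of Brownian motion at time $\lambda/N$ satisfies [19]

$$
\log\big\langle e^{f-\langle f\rangle}\big\rangle\le\frac{\lambda}{2N}\sup\|\nabla f\|^2
$$

for real $f$. Apply this to multiples of the real and imaginary parts of the traces. For every fixed $p$, the centered trace $\mathrm{tr}\,u_{\gamma'}-\langle\mathrm{tr}\,u_{\gamma'}\rangle_0$ has $L^p$ norm $O(1)$, and the centered $w_R(\gamma)$ has $L^p$ norm $O(1/N)$.

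Cumulants of order at least two depend only on the centered variables. By Hölder's inequality, each cumulant in (B.2) is therefore $O(1/N)$. The factors $\omega^{z(\gamma')}$ have unit modulus, so the bound is uniform in $k$. Subtracting $\omega^{kn_R}$ times the same series at $k=0$ proves the claim about (B.1).
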